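# Intersection bundles from dimensions of supports: a short proof of the Eriksson–Freixas theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eriksson and Freixas i Montplet proved that Elkik's intersection bundles form a functorial intersection theory over an arbitrary base scheme. We give a short new proof. We realize Chern classes by exterior powers in the virtual category and show that they lower the dimension of supports. The required isomorphisms and their compatibilities follow from this and from the K-theory of semilocal rings.

## 1. The theorem

We recall the definitions of [EF]. A morphism $f\colon X\to S$ satisfies $(C_n)$ if it is locally projective, faithfully flat and of finite presentation, with fibres of pure dimension $n$. The scheme $S$ is arbitrary.

**Chern polynomials.** The Chern category $\mathfrak{CH}(X)$ is a graded ring groupoid, with strictly commutative sum and product, presented as follows.

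- Objects of degree $k$ are homogeneous polynomial expressions in symbols $c_i(E)$, for vector bundles $E$.
- Morphisms are generated by the ring axioms, isomorphisms of bundles, $c_0(E)\simeq1$, $c_i(0)\simeq0$ for $i>0$, and a Whitney isomorphism for each exact sequence.
- The relations say that Whitney isomorphisms are natural, unital, associative for filtrations and symmetric for direct sums.

Objects and morphisms may be specified separately on the members of an open partition of $X$.

**Line distributions.** An *entire line distribution* is a system of additive functors $\mathfrak{CH}(X_{S'})\to\mathfrak{Pic}(S')$, for all $S'\to S$, compatible with base change and trivial above a fixed degree. *Line distributions* are obtained by rationalizing this Picard category. We write them additively and set
$$(P\cdot T)(Q)=T(QP),\qquad (h_*T)(Q)=T(h^*Q).$$
Thus $h_*(h^*P\cdot T)=P\cdot h_*T$ by definition.

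**Elkik's bundles.** The Deligne pairing of line bundles $L_0,\dots,L_n$ is $\det Rf_*\prod(L_i-1)$. Define Segre polynomials by
$$\Big(\sum s_k(E)t^k\Big)\Big(\sum c_k(E)(-t)^k\Big)=1.$$
Elkik's bundle of a monomial $\prod s_{k_i}(E_i)$ of degree $n+1$ is a Deligne pairing on the fibre product of the $\mathbb P(E_i)$ over $X$: the $i$-th tautological line bundle is repeated $\operatorname{rk}E_i-1+k_i$ times. Chern monomials are expanded in Segre monomials.

**Theorem** ([EF, Theorems D–F, Theorem 8.2, Corollary 8.4 and §7.3]). *Let $X\to S$ satisfy $(C_n)$. Elkik's bundles are the values of a line distribution $\langle-\rangle_{X/S}$ of degree $n+1$ whose square is entire. Put $[P]=P\cdot\langle-\rangle_{X/S}$. There are the following canonical isomorphisms of line distributions, called operations.*

- **(W)** *$[c_k(E)]\simeq\sum_i[c_i(E')c_{k-i}(E'')]$ for an exact sequence $0\to E'\to E\to E''\to0$.*
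- **(Z)** *$[c_k(E)]\simeq0$ for $k>\operatorname{rk}E$.*
- **(R)** *$[c_r(E)]\simeq i_*[1]$, if $E$ has rank $r$ and a regular section $\sigma$ whose zero scheme $i\colon Y\to X$ is flat over $S$.*
- **(D)** *$[c_1(E)]\simeq[c_1(\det E)]$, and $[c_1(L\otimes M)]\simeq[c_1(L)]+[c_1(M)]$ for line bundles.*
- **(B)** *$g_*[1]\simeq[1]$, if $\tilde X\to S$ satisfies $(C_n)$ and $g\colon\tilde X\to X$ is an isomorphism over a fibrewise dense open set.*
- **(P)** *If $h\colon X'\to X$ satisfies $(C_{n'})$, $X'\to S$ satisfies $(C_{n+n'})$, and $P$ has degree $n'+w$ on $X'$, then*
$$h_*[P]\simeq\begin{cases}[c_1(\langle P\rangle_{X'/X})]&w=1,\\ [\int_{X'/X}P]&w=0,\\ 0&w<0.\end{cases}$$

*They satisfy the following compatibilities.*

1. *(W) is natural, symmetric and compatible with filtrations. (Z), (D) and (R) are compatible with (W) applied to the same bundle.*
2. *Any two operations commute.*
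3. *(P) commutes with every operation on $X'$ whose hypotheses also hold over the base $X$. In particular, (P) is transitive.*

We make (2) and (3) precise. Given an operation $\alpha\colon A\to A'$ and $B=u_*[P]$, define $\alpha B$ by pulling the data of $\alpha$ back along $u$, performing $\alpha$ there, multiplying by $P$ and applying $u_*$. The pulled-back data, including the open set in (B), must satisfy the hypotheses of $\alpha$. For a second operation $\beta\colon B\to B'$, statement (2) says that
$$(A'\beta)\circ(\alpha B)=(\alpha B')\circ(A\beta)$$
whenever the four arrows are defined.

In (3), multiply an operation $\alpha$ on $X'$ by a Chern polynomial, and write its direct image on $X$ as $h_{1*}[P_1]\to h_{2*}[P_2]$. If $w=1$, then (P) turns this arrow into $c_1$ of the isomorphism $\langle P_1\rangle\to\langle P_2\rangle$ given by $\alpha$ over $X$. If $w\le0$, it turns it into the identity. Isomorphisms of $\mathbb Q$-line bundles act on $[c_1(-)]$ through the second formula in (D).

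### Previous work and what is new

Deligne [De] treated curves. Elkik [El] constructed the bundles for Cohen–Macaulay families over Noetherian bases, and Muñoz García [MG] removed the Cohen–Macaulay hypothesis. Ducrot [Du] obtained Deligne pairings from cube structures on the determinant of cohomology; see also [Na, St]. Franke [Fr] and Eriksson [Er] developed categorical Chern classes under regularity assumptions.

To my knowledge, [EF] contains the only proof of the full theorem, and the sequel [EF2] takes it as input. That proof uses Ducrot's theorem, the projection and birational theorems of [El, MG], the splitting principles of [EFW], Noetherian approximation and regular sequences in general position. It then verifies the compatibilities through a series of inductions.

The new contribution here is the proof, which uses none of those ingredients and no result of [EF]. All six isomorphisms are constructed afresh; no comparison with their defining formulas in [EF] is needed or made. The main device is the notion of cycle in §3. For it, preserving dimension is a *property* of an isomorphism, so it creates no further coherence conditions.

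Several ideas are borrowed. The formula for Chern classes is Grothendieck's [SGA6]. That $1-L^{-1}$ lowers dimension is the basis of Snapper–Kleiman intersection theory [Kl]. Trivializing determinants by support conditions goes back to [KM], and categories of cycles to [Fr]. The use of projective bundles in §4 is modelled on [Fu, Chapter 3].

## 2. The distribution and the operations (W), (Z), (R)

A *family* is a flat, finitely presented, locally projective morphism. Empty fibres are allowed. All our constructions commute with base change, and line bundles and their isomorphisms glue. We may therefore take $S$ quasi-compact and quasi-separated. Open partitions of $X$ are then finite, so we may take ranks constant. Rational coefficients are handled by clearing denominators.

*Locally* always means over a small affine neighbourhood of an arbitrary point $s\in S$. Functors on complexes are derived, and pullbacks of bundles are often left implicit.

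We use the following standard facts.

- The *virtual category* of a stable category is the fundamental groupoid of its K-theory space. It is a Picard groupoid with $\pi_0=K_0$ and $\pi_1=K_1$. Exact sequences give isomorphisms $B\simeq A+C$, compatibly with filtrations and $3\times3$ diagrams. K-theory commutes with filtered colimits and is lax symmetric monoidal [De, §4; TT; BGT].
- On a scheme with an ample line bundle, $K_0$ is generated by vector bundles [TT, §3]. For a commutative semilocal ring, rank is injective on $K_0$ and determinant identifies $K_1$ with the units [We].
- A complex on a family $X/S$ is *$S$-perfect* if it is pseudo-coherent and of finite Tor-dimension over $S$. Such complexes are stable under base change, multiplication by perfect complexes, flat pullback and direct image between families. Base change and the projection formula hold [SGA6, III–IV].

A *sign* is an element of the subgroup $\eta K_0\subset K_1$ generated by the automorphisms $-1_A$. Here $\eta$ is the Hopf element, and $\eta[A]$ is also the symmetry of $A+A$. **We identify morphisms that differ by a sign.**

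With this convention, let $V(X)$ and $G(X)=G(X/S)$ be the virtual categories of perfect and of $S$-perfect complexes. The first is a ring groupoid acting on the second. The determinant [KM] sends signs to $\pm1$, so we have an additive functor
$$\lambda=(\det f_*)^{\otimes2}\colon G(X)\to\mathfrak{Pic}(S).$$

**Lemma 1.** *An identity of integer polynomials, evaluated on objects of $V(X)$, determines a unique isomorphism built from the ring axioms. Sum and product are strictly commutative.*

We call these isomorphisms *formal*.

*Proof.* Objects $x_1,\dots,x_m$ determine a map to $K(X)$ from the free $E_\infty$-ring
$$\bigoplus_{i_1,\dots,i_m}\Sigma^\infty_+B(\Sigma_{i_1}\times\dots\times\Sigma_{i_m}).$$
Its $\pi_0$ is the polynomial ring. Its $\pi_1$ is generated by multiples of $\eta$ and of the transpositions of the $x_j\cdot x_j$. It suffices to show that these transpositions are signs.

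We need the lemma only for virtual vector bundles, which locally are all the objects of $V(X)$, and we assert it only for these. Writing $x_j$ as a difference reduces us to a bundle $E$. On
$$0\to\wedge^2E\to E\otimes E\to\operatorname{Sym}^2E\to0$$
the transposition acts by $-1$ on the subbundle and by $1$ on the quotient. So it is a sign. ∎

For $E$ of rank $r$, define $c_k(E)\in V(X)$ by
$$\sum_kc_k(E)t^k=\sum_{j=0}^r\wedge^jE^\vee\,(-t)^j(1+t)^{r-j}.\tag{2.1}$$
Thus $c_0(E)=1$, $c_1(E)=r-E^\vee$, and $c_k(E)=0$ for $k>r$.

An exact sequence filters $\wedge^jE^\vee$ with graded pieces $\wedge^iE'^\vee\otimes\wedge^{j-i}E''^\vee$. By Lemma 1 this gives Whitney isomorphisms in $V(X)$, which are natural and unital. For a two-step filtration of $E$, the two induced filtrations of $\wedge^jE^\vee$ split simultaneously on affine open sets. Their mutual refinements have the same graded pieces, and the $3\times3$ compatibility gives associativity. For a direct sum, the two orders differ by Koszul signs, which gives symmetry.

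The relations of $\mathfrak{CH}(X)$ therefore hold in $V(X)$, and we use the same letter for a Chern polynomial and its image. For $\deg P=n+1$, put
$$\langle P\rangle_{X/S}=\det f_*P.$$
Its square $\lambda(P)$ is an entire line distribution. We identify its values with Elkik's bundles in §7.

We already have (W) and (Z). For (R), note that $c_r(E)=\sum(-1)^j\wedge^jE^\vee$ is the virtual object of the Koszul complex $K(\sigma)$, which resolves $i_*\mathcal O_Y$. We call these three operations *exact*, because they come from isomorphisms in $V(X)$.

## 3. Cycles

For closed $Z\subset X$, let $\dim Z$ be the largest dimension of a fibre over $S$, with $\dim\emptyset=-\infty$. By properness and semicontinuity, $\dim Z_s\le d$ implies $\dim Z\le d$ locally.

Define $V_Z$ and $G_Z$ using complexes supported on $Z$, and put
$$G_{\le d}=\varinjlim_{\dim Z\le d}G_Z.$$
This groupoid is trivial for $d<0$. The functors $G_{\le d}\to G(X)$ need be neither full nor faithful.

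**Definition.** A *$d$-lift* of $a\in G(X)$ is an object $b\in G_{\le d}$ with an isomorphism $b\to a$ in $G(X)$. Two $d$-lifts are *equivalent* if the resulting isomorphism between them locally comes from $G_{\le d+1}$.

A *$d$-cycle* is an object $a$ with $d$-lifts over the members of an open cover of $S$, equivalent on overlaps. Any local $d$-lift equivalent to these is a *lift* of the cycle. An isomorphism in $G(X)$ between $d$-cycles is *admissible* if it carries lifts to lifts.

A $(d+1)$-lift of $a$ *represents* the $d$-cycle $a$ if it is locally isomorphic to a lift, in $G_{\le d+1}$ and over $a$. Directly from the definition:

$(\star)$ *An isomorphism of $d$-cycles is admissible if it locally comes from an isomorphism of representatives in $G_{\le d+1}$.*

Cycles can be added and subtracted. Every object of $G_{\le d}$ is a $d$-cycle; in particular $\mathcal O_X$ is an $n$-cycle. A $(-2)$-cycle is an object with local trivializations that locally agree. Hence:

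$(\star\star)$ *For a $(-2)$-cycle $a$, the bundle $\lambda(a)$ is canonically trivial, compatibly with sums, admissible isomorphisms, base change and direct images.*

If $h\colon X'\to X$ is itself a family, there is a pairing
$$G_{\le e}(X'/X)\times G_{\le d}(X/S)\to G_{\le d+e}(X'/S),\qquad(u,b)\mapsto u\cdot h^*b.$$
We call the following functors *standard*.

- Base change, direct image, and regarding a $d$-cycle as a $(d+1)$-cycle.
- The pairing with $u$ fixed. This includes flat pullback and multiplication by an object of $V(X)$.
- The pairing with $b\in G_Z$ fixed, where $Z_s$ is a single point $z$ and $d=0$. Every neighbourhood of $z$ locally contains $Z$, so this takes cycles on $X'/X$ defined near $z$ to cycles on $X'/S$ defined near $s$.

Each acts on the groupoids $G_{\le d}$, with the indicated shift of dimension, and hence on cycles and admissible isomorphisms.

**Lemma 2.** *Let $x\in V(X)$ have rank zero, and let $a$ be a $d$-cycle. Then $xa$ has a unique structure of $(d-1)$-cycle represented by $xb$ for every lift $b$ of $a$.*

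*Isomorphisms of $x$, admissible isomorphisms of $a$, distributivity and the symmetry $x(x'a)\simeq x'(xa)$ give admissible isomorphisms. Multiplication by $x$ commutes admissibly with the standard functors.*

*Proof.* We first prove:

$(\mathrm M)$ *For a finite set $\Sigma\subset X_s$, the object $x$ is locally isomorphic to some $\tilde x\in V_W$ with $W\cap\Sigma=\emptyset$.*

We may assume $x=E-\mathcal O^r$. Choose a section $t$ of an ample line bundle $A$ such that $X_t$ contains $\Sigma$ and $E$ is trivial on $X_t$. Clearing denominators gives a map $(A^{-m})^r\to E$ that is an isomorphism on $X_t$. Take its cone minus the cone of $t^m\colon(A^{-m})^r\to\mathcal O^r$.

Now let $b\in G_Z$ be a lift of $a$, with $\dim Z\le d$. Let $\Sigma$ contain the generic points of $Z_s$. Locally $\dim(Z\cap W)\le d-1$, and $\tilde xb\in G_{Z\cap W}$ is isomorphic to $xb$ in $G_Z$. So $xb$ represents a $(d-1)$-cycle.

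Let $b'$ be another lift, and enlarge $Z$ to support both. Then $b\simeq b'$ in some $G_{Z'}$ with $Z\subset Z'$ and $\dim Z'\le d+1$. Include the generic points of both $Z_s$ and $Z'_s$ in $\Sigma$. Every step of
$$xb\simeq\tilde xb\simeq\tilde xb'\simeq xb'$$
now lies in $G_{\le d}$. So the structure is independent of $b$.

Both $x(x'a)$ and $x'(xa)$ are represented by $\tilde x\tilde x'b$, so the symmetry is admissible by $(\star)$. The other assertions follow from $(\star)$ applied to the representatives $xb$. ∎

Consequently, a homogeneous polynomial of degree $k$ in rank-zero virtual bundles takes $d$-cycles to $(d-k)$-cycles. Formal isomorphisms between such polynomials are admissible, since they can be computed by expanding both sides into ordered monomials.

## 4. Chern classes lower dimension

**Proposition 3.** *For a Chern polynomial $P$ of degree $p$ and a $d$-cycle $a$, the object $Pa$ is canonically a $(d-p)$-cycle. The following hold, where $b\in G_Z$ is a lift of $a$ and $\dim Z\le d$.*

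- **(a)** *Morphisms of $\mathfrak{CH}(X)$, admissible isomorphisms of $a$, distributivity and $(PP')a\simeq P(P'a)$ give admissible isomorphisms.*
- **(b)** *Multiplication by $P$ commutes admissibly with the standard functors.*
- **(c)** *Locally, $Pa$ has a lift supported in $Z$ that is isomorphic to $Pb$ in $G_Z$, over $Pa$.*
- **(d)** *Let $\sigma$ be any section of a bundle $E$ of rank $r$, with zero set $Y$. If $\dim(Z\cap Y)\le d-r$, then $K(\sigma)b$ is a lift of $c_r(E)a$.*

*Proof.* **Step 1: bundles with a flag.** Let $E=E_0\supset\dots\supset E_r=0$ have line bundle quotients $L_j=E_{j-1}/E_j$, and put $x_j=1-L_j^{-1}$. Whitney identifies $c_k(E)$ with the $k$-th elementary symmetric polynomial in the $x_j$. By Lemma 2, the flag gives a cycle structure on $c_k(E)a$.

Let $Y_j$ and $K_j$ be the zero set and the Koszul complex of the image of $\sigma$ in $E/E_j$. We claim that (d) holds for this structure if
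$$\dim(Z\cap Y_j)\le d-j\quad\text{for all }j.\tag{4.1}$$
The exact sequence of complexes
$$0\to K_{j-1}\to K_j\to K_{j-1}\otimes L_j^{-1}[1]\to0$$
gives $K_jb\simeq x_jK_{j-1}b$ in $G_{Z\cap Y_{j-1}}$. By induction and Lemma 2, $K_jb$ is a lift of $x_j\cdots x_1a$. Term by term, these sequences are the ones defining Whitney. This proves the claim.

**Step 2: projective bundles.** Let $\pi\colon\mathbb P\to X$ be a projective bundle of relative dimension $r-1$. Put $H=\mathcal O(1)$, $\zeta=H-1$ and $\rho_j(u)=\pi_*(H^{1-r}\zeta^ju)$. Since $\pi_*\mathcal O=\mathcal O$ and $\pi_*H^{-i}=0$ for $0<i<r$, there are natural isomorphisms
$$\rho_{r-1}\pi^*a\simeq a,\qquad\rho_j\pi^*a\simeq0\quad(0\le j<r-1).\tag{4.2}$$
These are admissible. Indeed, the construction in Lemma 2 stays inside $G_{\pi^{-1}Z}$, so $\rho_j\pi^*b\in G_Z$ represents the $(d+r-1-j)$-cycle $\rho_j\pi^*a$. For $b$, the isomorphisms (4.2) hold in $G_Z$, and $(\star)$ applies.

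In particular, *admissibility can be checked after pullback to a projective bundle*, and hence to a flag bundle.

**Step 3: independence of the flag.** On $\mathbb P=\operatorname{Proj}\operatorname{Sym}E^\vee$, the bundle $E\otimes H$ has a tautological nowhere vanishing section. Its Koszul complex gives
$$\sum_k\zeta^{r-k}\pi^*(c_k(E)a)\simeq H^rc_r(E\otimes H)\,\pi^*a\simeq0.\tag{4.3}$$
The first isomorphism comes from (2.1). Neither isomorphism involves a flag.

Give each $c_k(E)a$ the structure defined by a flag of $E$. The first isomorphism becomes the formal identity
$$\prod(\zeta+x_j)=\prod H(1-L_j^{-1}H^{-1}),$$
so it is admissible. The second is admissible by Step 1, since $Y_j$ has codimension $j$ in each fibre of $\pi$ for $j<r$, and $Y_r$ is empty.

Now take two flags. Let $\delta_k$ be the difference of the two cycles $c_k(E)a$. It is a cycle structure on the zero object, and we must show that it is the trivial one. We have $\delta_0=0$, and (4.3) gives
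$$\sum_l\zeta^{r-l}\pi^*\delta_l=0$$
as structures on the zero object. Suppose that $\delta_l=0$ for $l<k$, and apply $\rho_{k-1}$. By (4.2), the terms with $l>k$ vanish and the term with $l=k$ becomes $\delta_k$. Hence $\delta_k=0$.

**Step 4: arbitrary bundles.** Let $\pi\colon F\to X$ be the flag bundle of $E$, and let $\rho$ be the composite of the retractions (4.2) down its tower of projective bundles. Define the cycle structure by
$$c_k(E)a\simeq\rho\big(c_k(E)\pi^*a\big),$$
using the universal flag. If $E$ already has a flag, Step 3 on $F$ and (4.2) show that this is the structure of Step 1. Extend to all $P$ by composition and addition.

Each stage of the construction commutes with the standard functors and takes place over $Z$. This proves (b) and (c).

By Step 2, we may check (a) when all the bundles involved have flags. For a Whitney isomorphism, use on $E$ the concatenation of flags of $E'$ and $E''$; the isomorphism is then formal. For an isomorphism of bundles, transport the flag. Lemma 2 now gives (a).

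We also check (d) on $F$, of relative dimension $N$, say. Over a point where $\sigma\ne0$, the set $Y_j$ has codimension at least $j$ in the fibre of $\pi$. The part lying over $Z\cap Y$ has dimension at most $d-r+N\le d+N-j$. So (4.1) holds for $\pi^*b$, and Step 1 applies. ∎

In particular, a test polynomial $Q$ of degree $q$ gives an $(n-q)$-cycle $Q\mathcal O_X$, functorially and additively in $Q$.

## 5. The operations (B), (D), (P)

**Construction of (B).** Let $C$ be the cone of $\mathcal O_X\to g_*\mathcal O_{\tilde X}$. It is $S$-perfect, with support of dimension at most $n-1$. If $\deg Q=n+1$, then $QC$ is a $(-2)$-cycle. By $(\star\star)$,
$$\lambda(g^*Q)\simeq\lambda(Q)\otimes\lambda(QC)\simeq\lambda(Q).$$
This is natural and additive in $Q$ by Proposition 3(a).

The other two operations come from a single construction. For $w\le1$, a *$w$-congruence* between $y,y'\in V(X)$ means:

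- for $w=1$, that both have rank zero and an isomorphism $\phi\colon\det y\to\det y'$ is given;
- for $w=0$, that they have the same rank;
- for $w<0$, no condition.

**Lemma 4.** *Suppose given a $w$-congruence and a closed set $Z$ with $\dim Z\le w$. Locally there is an isomorphism $\psi\colon y\to y'$ on a neighbourhood of $Z$, with determinant $\phi$ if $w=1$. If $\dim Z\le w-1$, its germ along $Z_s$ is unique.*

*Proof.* A neighbourhood of $Z_s$ locally contains $Z$. There is nothing to prove if $Z_s$ is empty. If $Z_s$ is finite, its neighbourhoods have as limit the spectrum of a semilocal ring, and the assertions follow from the description of $K_0$ and $K_1$ of that ring.

It remains to prove existence when $w=\dim Z_s=1$. It suffices to show that $[y]=[y']$ in $K_0$ near $Z_s$, since any isomorphism can be corrected by a unit.

A rank-zero class is locally of the form $c_1(E)-c_1(E')$. By (2.1),
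$$c_1(\det E)=c_1(E)-c_2(E)+\cdots,\qquad c_1(L\otimes M)=c_1(L)+c_1(M)-c_1(L)c_1(M).$$
So $[y]-[y']$ is a combination of Chern monomials of degree at least $2$.

Take a flag bundle $\pi$, of relative dimension $N$, for all the bundles involved. By (4.2), each such monomial is $\pi_*$ of a sum of multiples of products of $N+2$ rank-zero classes. Apply (M) to the factors successively, each time lowering the dimension of the intersection of their supports with $\pi^{-1}Z_s$. Since $\dim\pi^{-1}Z_s\le N+1$, the last intersection is empty. As $\pi$ is proper, the monomial vanishes near $Z_s$. ∎

Complexes supported on $Z$ are the same on $X$ and on an open neighbourhood $U$ of $Z$, so $V(U)$ acts on $G_Z$. Given a $w$-congruence and a $(w-1)$-cycle $a$, choose a lift $b\in G_Z$ with $\dim Z\le w-1$, and define locally
$$\nu_a=\psi b\colon ya\to y'a.\tag{5.1}$$
This is independent of $\psi$ by uniqueness. Two lifts are isomorphic in some $G_{Z'}$ with $\dim Z'\le w$. Choosing $\psi$ near $Z'$ shows that they give the same $\nu_a$. Hence the isomorphisms $\lambda(\nu_a)$ glue.

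The same argument shows that (5.1) holds for a *representative* $b$, provided $\psi$ is chosen near a sufficiently large closed set of dimension at most $w$.

By (5.1) and uniqueness, $\nu_a$ is additive in $a$, natural for admissible isomorphisms, and compatible with base change and direct images. It also respects sums and composites of congruences. If $\phi$ is the determinant of a global isomorphism $\psi$, then $\nu_a=\psi a$.

Taking $a=Q\mathcal O_X$ with $\deg Q=n+1-w$, we obtain an isomorphism of distributions $\lambda(yQ)\simeq\lambda(y'Q)$.

**Construction of (D).** Use the $1$-congruences given by $\det c_1(E)=\det E$.

**Construction of (P).** Put $y=h_*P\in V(X)$. By the projection formula for complexes, the square of $h_*[P]$ is $Q\mapsto\lambda(yQ)$.

- If $w=1$, then $P\mathcal O_{X'}$ is a $(-1)$-cycle over $X$, so $y$ has rank zero. Also $\det y=\langle P\rangle_{X'/X}$. Take $y'=c_1(\det y)$.
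- If $w=0$, take $y'=\operatorname{rk}y$. This is the fibrewise Euler characteristic of $P$, which equals $\int_{X'/X}P$ by Riemann–Roch over a field [Fu, Corollary 18.3.1].
- If $w<0$, take $y'=0$.

We say that (D) and (P) are *of type $\nu$*.

## 6. The compatibilities

### Proof of (1)

The assertions about (W) were proved in §2. For $k>\operatorname{rk}E$, Whitney is the formal isomorphism $0\simeq0$, which handles (Z). The determinant of Whitney for $c_1$ is, up to sign, the usual isomorphism $\det E\simeq\det E'\otimes\det E''$. Since $\nu$ respects sums and composites, this handles (D).

For (R) there are two statements. First, suppose that $\sigma$ has regular image $\sigma''$ in $E''$, with flat zero scheme $j\colon Y''\to X$, and induces a regular section $\sigma'$ of $E'|_{Y''}$. Filter $K(\sigma)$ by the number of factors not in $E''^\vee$. The graded complexes are $K(\sigma'')\otimes\wedge^pE'^\vee[p]$. The natural map $K(\sigma)\to j_*K(\sigma')$ is filtered, and on graded pieces it is induced by $K(\sigma'')\to\mathcal O_{Y''}$. Hence restriction by $\sigma$ equals Whitney followed by restriction by $\sigma''$ and then by $\sigma'$.

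Second, suppose that $\sigma$ vanishes nowhere, and take $E'=\mathcal O\sigma$. Filtering by the number of factors in $E''^\vee$ gives the acyclic graded complexes $K(1)\otimes\wedge^pE''^\vee[p]$. Hence restriction by $\sigma$ equals Whitney followed by restriction by the section $1$ of $\mathcal O$.

### Proof of (2)

Evaluate on a test polynomial $Q$ and push everything forward to $X$. This is legitimate because $\nu$ and $(\star\star)$ commute with direct images.

Let $y=h_*P$ be the source or target of an operation of type $\nu$, with $h$ possibly the identity. Since $w\le1$, Proposition 3(c) gives:

$(\dagger)$ *If $b$ is a lift of a $d$-cycle $a$, then $yb$ represents the $(d-w)$-cycle $h_*(P\,h^*a)$.*

There are three kinds of operation, and so six cases.

**Two exact operations.** They act on different factors of a tensor product, so they commute.

**Exact and type $\nu$.** The exact operation gives an admissible isomorphism of cycles by Proposition 3(a) and (d), and $\nu$ is natural for these.

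**Exact and (B).** For (W) and (Z), apply Proposition 3(a) to the cycle $C$ and use $(\star\star)$. For (R), tensoring $\mathcal O_X\to g_*\mathcal O_{\tilde X}\to C$ with $K(\sigma)$ gives the corresponding sequence for $Y$. By hypothesis, $Y\cap\operatorname{Supp}C$ has dimension at most $n-r-1$. So $c_r(E)C\simeq K(\sigma)C$ is admissible by Proposition 3(d), and $(\star\star)$ applies again.

**Two operations of type $\nu$.** Here $Q\mathcal O_X$ is a $(w_1+w_2-1)$-cycle. Choose a lift $b\in G_Z$ with
$$\dim Z\le w_1+w_2-1\le\min(w_1,w_2).$$
Choose each $\psi_i$ near a sufficiently large closed set of dimension at most $w_i$ containing $Z$. By $(\dagger)$ and (5.1), the four arrows are obtained by applying $\psi_1$ or $\psi_2$ to its own tensor factor. Both composites are $\psi_1\psi_2b$.

**Type $\nu$ and (B).** As $(w-1)$-cycles, $g_*(Q\mathcal O_{\tilde X})\simeq Q\mathcal O_X+QC$. By additivity, it suffices to show that $\nu_{QC}$ respects the trivializations used in (B). The $(w-2)$-cycle $QC$ has a lift $t\colon0\to QC$. By $(\dagger)$, those trivializations are $yt$ and $y't$. Formula (5.1), with $b=0$, takes the first to the second.

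**Two operations (B).** Let $g_{12}$ be the map from the fibre product to $X$. For $i=1,2$, the three cones associated with $\mathcal O_X\to g_{i*}\mathcal O\to g_{12*}\mathcal O$ form an exact sequence with supports of dimension at most $n-1$. So both composites equal the isomorphism defined by the cone for $g_{12}$.

### Proof of (3)

Let $\alpha$ be multiplied by the Chern polynomial $R$ on $X'$. Put $y_i=h_{i*}P_i$ and $a=Q\mathcal O_X$, a $(w-1)$-cycle. By Proposition 3(b), the value of $\alpha$ at $Rh^*Q$ is given by one of the following:

- a fixed isomorphism multiplied by $R\,h^*a$;
- the map $\nu$ for the cycle $R\,h^*a$;
- the trivialization of the $(-2)$-cycle $RC\,h^*a$.

Each is additive in $a$ and natural for admissible isomorphisms, as is (P). We may therefore replace $a$ by a lift $b\in G_Z$, with $\dim Z\le w-1$. If $w\le0$, then $b=0$ and the diagram commutes.

If $w=1$, then $Z$ is finite over $S$. Equality of isomorphisms of line bundles can be checked étale locally. After an étale base change, $Z$ is a disjoint union of pieces with one point over $s$ each [EGA, 18.12.1]. By additivity, assume $Z_s=\{z\}$.

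Performing $\alpha$ over the base $X$ gives an isomorphism $\theta\colon y_1\to y_2$ near $z$. The standard functor $u\mapsto u\cdot h^*b$ takes the lifts used to define $\theta$ to lifts of the cycles listed above, by Proposition 3(b). In the second case, the same $\psi$ serves for both constructions. So the direct image of $\alpha$ is $\theta b$.

After doubling, each path in the diagram is thus multiplication of $b$ by an isomorphism
$$2y_1\to2c_1(\det y_2)$$
near $z$ with determinant $(\det\theta)^2$. Over the local ring $\mathcal O_{X,z}$ there is only one such isomorphism. This proves (3).

## 7. Recovering Elkik's bundles

For line bundles, $\prod(L_i-1)=(\bigotimes L_i)\prod c_1(L_i)$. The $0$-congruence between $\bigotimes L_i$ and $1$ identifies the square of the Deligne pairing with $\lambda(\prod c_1(L_i))$.

On $\pi\colon\mathbb P(E)\to X$, take the tautological sequence $0\to N\to E\to H\to0$, and put $\xi=c_1(H)$. By (W), (Z) and the definition of $s_k$,
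$$\xi^{r-1+k}\simeq\sum_{i=0}^{r-1}(-1)^ic_i(N)\,s_{r-1+k-i}(E).\tag{7.1}$$
Apply (P). The terms with $i<r-1$ vanish, and $(-1)^{r-1}c_{r-1}(N)$ has fibre degree one. Hence
$$\pi_*[\xi^{r-1+k}]\simeq[s_k(E)].$$

Apply this to each projective bundle in Elkik's definition. We obtain a canonical isomorphism, compatible with base change, from the square of Elkik's bundle of $P$ to $\lambda(P)$. Transporting the distribution and its operations along these isomorphisms completes the proof of the theorem. ∎

**The integral first Chern class.** For divisorial $S$, [EF, Proposition 7.1] also identifies the class of Elkik's bundle with $f_*P$ in $\operatorname{Pic}(S)$, without squaring. This follows too.

The first assertion of Lemma 2 does not use the quotient by signs. So $\det f_*$ kills every multiple of a product of $n+2$ rank-zero classes. Applying this on flag bundles and using (4.2), we see that it kills the step $F^{n+2}$ of the $\gamma$-filtration. The induced map $F^{n+1}/F^{n+2}\to\operatorname{Pic}(S)$ is the direct image in question. Finally, (7.1), read in $K_0$, shows that the direct image on $X$ of the class defining Elkik's bundle is congruent to $P$ modulo $F^{n+2}$.
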